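\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gF}{g_{\mathrm{FH}}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Complete information metrics for instantons of arbitrary charge with global symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Malek, Murugan and Shock proposed an information metric that detects the internal moduli of an instanton, and evaluated it for one instanton of the $\CP^N$ sigma model. We put their proposal in gauge-invariant form and prove that it gives a complete Riemannian metric for every charge and every flag-manifold target. We prove the same for 4-dimensional Yang-Mills theory with any compact simple gauge group. There the 1-instanton metric is exactly the product of Euclidean $AdS_5$ and the compact space of gauge orientations. We also show that global rotations are the only null directions of Hitchin's original metric at a generic $SU(2)$ instanton of any charge, and at every $SU(2)$ instanton of charge at most three.
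\end{abstract}

\maketitle

\section{Introduction}

The moduli space of instantons is one of the places where a holographic geometry can be seen directly in a field theory. In $\mathcal N=4$ super Yang-Mills theory at large $N$, the collective coordinate integral reduces to an integral over $AdS_5\times S^5$ \cite{Dorey}. One would like a metric on moduli space that produces both a non-compact and a compact factor of this kind.

Hitchin \cite{Hitchin} suggested the Fisher metric of the action density. For one $SU(2)$ instanton this is Euclidean $AdS_5$, a fact developed holographically in \cite{Blau} and reviewed in \cite{EGJ}. Murray \cite{Murray} proved that the metric is nondegenerate on rational maps $S^2\to S^2$ modulo rotations, and Yahikozawa \cite{Yah} computed it on special families of sigma model instantons. For Yang-Mills theory, Groisser and Murray \cite{GM} proved nondegeneracy and completeness near the boundary of charge-one moduli spaces. They left nondegeneracy in general as an open problem.

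The action density is invariant under global symmetries, so it cannot produce a compact factor from them. Malek, Murugan and Shock \cite{MMS} therefore replaced its square root by the coset current. For one instanton of the $\CP^N$ model they found the product of $AdS_3$ and a round $S^{2N-1}$. They did not treat higher charges, other cosets or gauge theory, and we know of no later work that does. Their metric also depends on the choice of coset representative, as we show below.

In this article we remove that dependence and treat all three extensions. Theorem~\ref{thm:sigma} gives a complete metric at every charge for every flag-manifold sigma model, and Theorem~\ref{thm:YM} does so for Yang-Mills theory. The charge-one metrics are the products (\ref{eq:sigma1}) and (\ref{eq:YM1}). Theorem~\ref{thm:FH} answers the question of Groisser and Murray for $SU(2)$ on the round $S^4$, generically for all charges and completely for charges up to three.

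The use of a charged amplitude is due to \cite{MMS}, and it parallels the metric on families of quantum states \cite{PV}. Metrics involving derivatives of zero modes were considered in \cite{Matumoto,BH} for the unframed charge-one moduli space on $S^4$, which has no internal moduli.

Section~\ref{sec:FH} sets up the metrics and a criterion for completeness. Sections~\ref{sec:sigma} and \ref{sec:current} concern sigma models, and sections~\ref{sec:YM} and \ref{sec:null} concern gauge theory. Section~\ref{sec:disc} lists what remains open.

\section{The Fisher-Hitchin metric and amplitudes}\label{sec:FH}

Let $\M$ be a manifold of instantons with action $S=\int|\Psi|^2$. The amplitude $\Psi$ will be $d\phi$ for a sigma model and $F$ for a gauge theory. In both cases its zero set has measure zero, by analyticity. On a tangent vector $\delta$ to $\M$, the Fisher metric of the probability density $|\Psi|^2/S$ is
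\begin{equation}
 \gF(\delta,\delta)=\frac4S\int\big(\delta|\Psi|\big)^2 .
\end{equation}
The amplitude takes values in a vector bundle, so differentiating it along $\M$ requires a connection. Given a metric connection $\nabla$, we set
\begin{equation}\label{eq:G}
 \G(\delta,\delta)=\frac4S\int|\nabla_\delta\Psi|^2 .
\end{equation}
Separating the component of $\nabla_\delta\Psi$ along $\Psi$ gives
\begin{equation}\label{eq:dom}
 \G=\gF+\frac4S\int|\Psi|^2\,\Big|\nabla_\delta\frac{\Psi}{|\Psi|}\Big|^2\ \geq\ \gF .
\end{equation}

All the moduli spaces in this article have the following property.

\smallskip
\noindent(C) \emph{A sequence in $\M$ whose action densities converge in $L^1$ has a convergent subsequence.}
\smallskip

To see this, regard the densities as measures on the conformal compactification $S^2$ or $S^4$. An $L^1$-convergent sequence is uniformly integrable, so its action on small balls is uniformly small. The compactness theorems for harmonic maps \cite{SU} and self-dual connections \cite{Uhl} then give a subsequence that converges smoothly on the whole sphere, up to gauge transformations. The limit is an instanton of the same charge. A prescribed value at infinity passes to the limit, and framings at infinity range over a compact set.

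\begin{lemma}\label{lem:complete}
If \emph{(C)} holds, every continuous Riemannian metric $h\geq\gF$ on $\M$ is complete.
\end{lemma}

\begin{proof}
It suffices to show that a path $\theta(t)$, $0\le t<1$, of finite $h$-length converges. At each point of spacetime $|\Psi|$ is locally Lipschitz in $t$. Minkowski's inequality therefore gives
\begin{equation}
 \big\|\,|\Psi(t_2)|-|\Psi(t_1)|\,\big\|_{L^2}\le\frac{\sqrt S}{2}\int_{t_1}^{t_2}\!\sqrt{h(\dot\theta,\dot\theta)}\,dt .
\end{equation}
Hence $|\Psi(t)|^2$ converges in $L^1$ as $t\to1$. By (C) the path has an accumulation point. Having finite length, it converges to that point.
\end{proof}

\section{Coset sigma models and their instanton moduli spaces}\label{sec:sigma}

Let $Y=G/H$ be a flag manifold, that is, a homogeneous K\"ahler manifold of a compact semisimple group. Projective spaces and Grassmannians are examples. The action is $S=\int d^2x\,|d\phi|^2$. The instantons are the non-constant holomorphic maps $\phi:\mathbb C\cup\{\infty\}\to Y$, and the charge $k$ is their homology class.

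We write $\widetilde\M_k$ for the space of all instantons of charge $k$. The subspace $\M_k$ on which $\phi(\infty)$ equals the base point $u=eH$ is the moduli space used in \cite{MMS}. Global holomorphic vector fields span $TY$, so $\phi^*TY$ is a sum of line bundles of non-negative degree. Its first cohomology vanishes, also after twisting by $\mathcal O(-1)$. Both spaces are therefore complex manifolds. Their tangent vectors are the holomorphic sections $X=\delta\phi$ of $\phi^*TY$, with $X(\infty)=0$ in the case of $\M_k$.

For $\CP^N$ one can say exactly what $\gF$ misses. Write the instanton in homogeneous coordinates as
\begin{equation}
 f(z)=M\,(1,z,\dots,z^k)^T ,
\end{equation}
with $M$ an $(N+1)\times(k+1)$ matrix defined up to scale. The density is proportional to $\partial\bar\partial\log f^\dagger f$. A variation is thus null if and only if $\delta\log f^\dagger f$ is harmonic on the sphere, and hence constant. After rescaling $f$, this reads
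\begin{equation}
 \delta M^\dagger M+M^\dagger\delta M=0 .
\end{equation}
The component of $\delta M$ orthogonal to $\operatorname{im}M$ is unconstrained. The component in $\operatorname{im}M$ must vanish on $\ker M$, so it equals $\xi M$, and $\xi$ must be anti-Hermitian. The null space on $\widetilde\M_k$ therefore consists of the global rotations together with $\operatorname{Hom}(\ker M,(\operatorname{im}M)^\perp)$. This is an infinitesimal form of Calabi's rigidity theorem \cite{Calabi}, and for $N=1$ it is the result of \cite{Murray}. When $k,N\ge2$ it shows that $\gF$ can miss more than the symmetries.

The proposal of \cite{MMS} is (\ref{eq:G}) with $\Psi=J=g^{-1}dg|_{\mathfrak m}$ and with $\nabla_\delta$ an ordinary derivative. Here $g$ is a coset representative and $\mathfrak g=\mathfrak h\oplus\mathfrak m$. However, $g\to gh$ sends $J$ to $h^{-1}Jh$, and $h$ may depend on the moduli. For the representative used in \cite{MMS}, the off-diagonal block of $J$ is a scalar one-form times the orientation vector $b\in S^{2N-1}$. Choose locally $h=\operatorname{diag}(w(b),1)$, with $w(b)\in U(N)$ and $w(b)e_1=b$. The instanton is unchanged, but $J$ becomes independent of $b$ and the sphere disappears from the metric.

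\section{An information metric from the coset current at any charge}\label{sec:current}

The current $J$ is $d\phi$ written in the frame $g$, so the Levi-Civita connection of $Y$ is a canonical choice for $\nabla$. It is torsion-free, which gives $\nabla_\delta\,d\phi=\nabla X$ and
\begin{equation}\label{eq:Gsigma}
 \G(X,X)=\frac4S\int d^2x\,|\nabla X|^2 .
\end{equation}
No representative enters this expression. When $Y$ is a symmetric space, we extend its metric to an invariant inner product on $\mathfrak g$ and write $j=gJg^{-1}$ for the Noether current.

\begin{theorem}\label{thm:sigma}
Let $Y$ be any flag manifold and $k$ any charge.

\emph{(a)} $\G$ is a complete Hermitian metric on $\M_k$, with $\G\ge\gF$. It is invariant under $H$ and under $z\mapsto\alpha z+\beta$.

\emph{(b)} On $\widetilde\M_k$ the form $\G$ is invariant under $PSL(2,\mathbb C)\times G$. If $Y$ is symmetric, then
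\begin{equation}\label{eq:local}
 \G=\frac4S\int d^2x\,\big|[X,J]\big|^2=\frac2S\int d^2x\,|\delta j|^2 ,
\end{equation}
and the null vectors are exactly the variations generated by elements of $\mathfrak g$ that commute with $j$ everywhere.

\emph{(c)} For $Y=\CP^N$, $\G$ is a complete Riemannian metric on all of $\widetilde\M_k$.
\end{theorem}

\begin{proof}
The integral (\ref{eq:Gsigma}) is conformally invariant. We may thus evaluate it on the round sphere, where it is finite and smooth in the moduli. It is also invariant under isometries of $Y$. It is Hermitian because the complex structure of $Y$ is parallel. If $\G(X,X)=0$, then $X$ is parallel and has constant length. On $\M_k$ we have $X(\infty)=0$, so $X=0$. Equation (\ref{eq:dom}) and Lemma~\ref{lem:complete} now give (a).

Let $Y$ be symmetric, so that $[\mathfrak m,\mathfrak m]\subset\mathfrak h$. Write $g^{-1}dg=A+J$ with $A\in\mathfrak h$. In the frame $g$ the connection is $D=d+[A,\,\cdot\,]$. Vary the local representative so that $g^{-1}\delta g=X\in\mathfrak m$. The Maurer-Cartan equation gives
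\begin{equation}
\begin{gathered}
 \delta J=DX,\qquad \delta A=[J,X],\\
 \delta j=g\,\big(DX+[X,J]\big)\,g^{-1}.
\end{gathered}
\end{equation}
Varying the field equation $D_\mu J_\mu=0$ yields
\begin{equation}
 D_\mu D_\mu X+[[J_\mu,X],J_\mu]=0 .
\end{equation}
Pairing with $X$ and integrating over the sphere gives $\int|DX|^2=\int|[X,J]|^2$. Since $DX\in\mathfrak m$ and $[X,J]\in\mathfrak h$ are orthogonal, (\ref{eq:local}) follows.

For a null vector, $DX$ and $[X,J]$ both vanish. Then $\xi=gXg^{-1}$ satisfies $d\xi=g(DX+[J,X])g^{-1}=0$. The variation is generated by the constant $\xi$, and $[\xi,j]=\delta j=0$. The converse follows from (\ref{eq:local}). This proves (b).

The space $\CP^N$ has rank one, so commuting elements of $\mathfrak m$ are linearly dependent over $\mathbb R$. For a non-constant holomorphic map, $J_1$ and $J_2$ are independent away from finitely many points. Hence $[X,J]=0$ forces $X=0$, and Lemma~\ref{lem:complete} gives (c).
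\end{proof}

We can evaluate the metric at charge one for all irreducible Hermitian symmetric targets at once. The degree-one curves through $u$ form a single $H$-orbit \cite{LM}. One of them is the orbit of $u$ under the $SU(2)$ of a long root. Take generators with $[T_i,T_l]=\epsilon_{ilm}T_m$, $T_3\in\mathfrak h$ and $T_1,T_2\in\mathfrak m$. Since $\G$ is insensitive to the scale of the inner product, we set $|T_i|=1$. Under this $SU(2)$,
\begin{equation}\label{eq:spins}
 \mathfrak g=\mathfrak g_0\oplus\mathfrak g_{1/2}\oplus\mathfrak g_1,\qquad \mathfrak g_1=\mathfrak{su}(2),
\end{equation}
where the subscript is the spin $s$.

The orbit is a unit sphere. Let $\phi_0$ be its stereographic parameterisation with $\phi_0(\infty)=u$. Every point of $\M_1$ has the form $U\phi_0((z-a)/\lambda)$ with $U\in H$. Put $\Omega=U^{-1}dU$, with components $\Omega_s$ in (\ref{eq:spins}). By invariance we may work at $a=0$, $\lambda=1$, $U=1$. We have $S=8\pi$, and $t=(1+|z|^2)^{-1}$ is uniformly distributed on $[0,1]$ with respect to area.

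For $X$ tangent to the sphere, the first integrand in (\ref{eq:local}) is $|X|^2$ per unit area. So $\G$ is twice the mean of $|X|^2$. Varying $a$ and $\lambda$ gives $|X|^2=4t^2|da+z\,d\lambda|^2$, and hence a contribution $\frac83|da|^2+\frac43d\lambda^2$.

For an internal rotation, $\delta j=[\Omega,j]$. In terms of the unit vector $n$ on the sphere, $j=(n\times dn)^iT_i$, so $\int j^i_\mu j^l_\mu=\frac S3\delta^{il}$. The second integral in (\ref{eq:local}) then gives
\begin{equation}
 \tfrac23\sum_i\big|[T_i,\Omega]\big|^2=\tfrac23\sum_s s(s+1)\,|\Omega_s|^2 .
\end{equation}

There are no cross terms. The variations of $j$ along $a$ and $\lambda$ lie in $\mathfrak g_1$, which is orthogonal to $[\Omega_{1/2},j]$. The component $\Omega_1$ is a multiple of $T_3$ and generates $iz\partial_z$. This is orthogonal to $z\partial_z$ pointwise, and to translations after the angular integral. Therefore
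\begin{equation}\label{eq:sigma1}
 ds^2=\frac43\,\frac{d\lambda^2+2|da|^2}{\lambda^2}+\frac43|\Omega_1|^2+\frac12|\Omega_{1/2}|^2 .
\end{equation}
After rescaling $a$, the first term is Euclidean $AdS_3$ with squared radius $4/3$, the same as for $\gF$.

For $\CP^N$, write $f=(z-a)u+\lambda v$ with $u,v$ orthonormal. The inner product is $|\xi|^2=-2\tr\xi^2$. We have $|\Omega_1|=|v^\dagger dv|$ and $\Omega_{1/2}=wv^\dagger-vw^\dagger$, where $w=dv-v\,v^\dagger dv$. The compact factor is
\begin{equation}
 ds^2_{\rm int}=2\,dv^\dagger dv-\tfrac23\,|v^\dagger dv|^2 .
\end{equation}
The product structure found in \cite{MMS} thus survives in the gauge-invariant metric. The sphere $S^{2N-1}$, however, is squashed along its Hopf fibres.

\section{An information metric from the Yang-Mills field strength}\label{sec:YM}

Now let $G$ be compact, simple and simply connected, with dual Coxeter number $h^\vee$. Let $\M_k$ be the space of self-dual connections of charge $k\geq1$ on $\mathbb R^4$, modulo gauge transformations that tend to the identity at infinity. The group $G$ acts on $\M_k$ as a global symmetry. We write $|F|^2=\frac12F_{\mu\nu}\cdot F_{\mu\nu}$ and $S=\int|F|^2$, and we denote the 't~Hooft symbols by $\eta,\bar\eta$.

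We use the following standard facts \cite{AHS,Taubes83,Maciocia,DHKM}. The space $\M_k$ is a smooth manifold of dimension $4kh^\vee$. Its tangent vectors are the $L^2$ solutions of
\begin{equation}\label{eq:zero}
 \bar\eta^i_{\mu\nu}D_\mu a_\nu=0,\qquad D_\mu a_\mu=0 .
\end{equation}
These zero modes come from harmonic spinors on $S^4$. They depend smoothly on the moduli, with $a=O(|x|^{-3})$ and $Da=O(|x|^{-4})$. The maps $a_\mu\mapsto\bar\eta^i_{\mu\nu}a_\nu$ are three complex structures on $\M_k$.

A variation determines its zero mode as $a=\delta A-D\varepsilon$, for a unique $\varepsilon$ vanishing at infinity. This supplies the connection $\nabla_\delta=\delta+[\varepsilon,\,\cdot\,]$, for which $\nabla_\delta F=d_Aa$. We therefore define
\begin{equation}\label{eq:GYM}
 \G(a,a)=\frac4S\int d^4x\,|d_Aa|^2 .
\end{equation}

\begin{theorem}\label{thm:YM}
For every $G$ and $k$, $\G$ is a complete Riemannian metric on $\M_k$, with $\G\ge\gF$. It is invariant under translations, rotations, dilations and $G$, and it is Hermitian for all three complex structures. Moreover,
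\begin{equation}\label{eq:YMlocal}
\begin{split}
 \G(a,a)&=-\frac4S\int d^4x\,F_{\mu\nu}\cdot[a_\mu,a_\nu]\\
 &=\frac2S\int d^4x\,D_\mu a_\nu\cdot D_\mu a_\nu .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
The listed symmetries preserve (\ref{eq:zero}) and the $L^2$ norm of two-forms. Put $I=\int F_{\mu\nu}\cdot[a_\mu,a_\nu]$. The decay of $a$ allows us to integrate by parts. Since $d_Aa$ and $F$ are self-dual,
\begin{equation}
\begin{split}
 \int|d_Aa|^2&=\int\epsilon_{\mu\nu\rho\sigma}D_\mu a_\nu\cdot D_\rho a_\sigma\\
 &=-\tfrac12\int\epsilon_{\mu\nu\rho\sigma}\,a_\nu\cdot[F_{\mu\rho},a_\sigma]=-I .
\end{split}
\end{equation}
Using $D_\mu a_\mu=0$ instead,
\begin{equation}
\begin{split}
 \int|d_Aa|^2&=\int D_\mu a_\nu\cdot(D_\mu a_\nu-D_\nu a_\mu)\\
 &=\int D_\mu a_\nu\cdot D_\mu a_\nu+I .
\end{split}
\end{equation}
Together these give (\ref{eq:YMlocal}). Its second line is unchanged by the constant orthogonal maps $\bar\eta^i$. It vanishes only when $a$ is parallel, and a parallel $L^2$ field on $\mathbb R^4$ is zero. Completeness follows from (\ref{eq:dom}) and Lemma~\ref{lem:complete}.
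\end{proof}

Every instanton of charge one is a BPST instanton in the $SU(2)$ of a long root \cite{AHS,BCGW}. Thus $\M_1=\mathbb R^4\times\mathbb R_+\times G/K$, where $K$ is the centraliser of this $SU(2)$. Call the coordinates $(y,\rho,U)$ and decompose $\Omega=U^{-1}dU$ as in (\ref{eq:spins}). We work at $y=0$, $\rho=1$, $U=1$, with $r=|x|$ and $t=(1+r^2)^{-1}$. In regular gauge,
\begin{equation}
 F_{\mu\nu}=-4t^2\eta^i_{\mu\nu}T_i,\quad |F|^2=96t^4,\quad S=16\pi^2 .
\end{equation}
On radial functions $d^4x=\pi^2(1-t)t^{-3}dt$, so the probability density is $6t(1-t)\,dt$.

The position and size modes are $a_\mu=v_\nu F_{\nu\mu}$ with $v=-(dy+x\,d\rho)$. The identity $\epsilon_{ilm}\eta^i_{\mu\nu}\eta^l_{\alpha\mu}\eta^m_{\beta\nu}=6\delta_{\alpha\beta}$ gives $F_{\mu\nu}\cdot[a_\mu,a_\nu]=-384\,t^6|v|^2$. By (\ref{eq:YMlocal}) these modes contribute
\begin{equation}
\begin{split}
 96\int_0^1\! dt\;t^3(1-t)&\Big(dy^2+\frac{1-t}{t}\,d\rho^2\Big)\\
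 &=\frac{24}5\,dy^2+\frac{16}5\,d\rho^2 .
\end{split}
\end{equation}

The orientation modes are $a=D\Lambda$, where $D^2\Lambda=0$ and $\Lambda\to\Omega$ at infinity in singular gauge \cite{Bernard}. For $\Lambda=\chi(r)\Omega_s$ the equation is
\begin{equation}
 \chi''+\frac3r\chi'=\frac{4s(s+1)}{r^2(1+r^2)^2}\,\chi ,
\end{equation}
with regular solution $\chi=(1-t)^s$. Here $d_Aa=[F,\Lambda]$ and $|[F,\Lambda]|^2=\frac13s(s+1)|F|^2|\Lambda|^2$. By (\ref{eq:GYM}) the coefficient of $|\Omega_s|^2$ is
\begin{equation}
 8s(s+1)\int_0^1dt\;t(1-t)^{2s+1}=\frac{4s}{2s+3} .
\end{equation}

Again there are no cross terms. The spin-$\frac12$ modes take values in $\mathfrak g_{1/2}$, while all the others take values in $\mathfrak g_1$. The size variation of $F$ is proportional to $F$, and so is orthogonal to $[F,\Lambda]$. Under $x\to-x$ the translation modes are odd and the spin-one orientation modes are even. We obtain
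\begin{equation}\label{eq:YM1}
 ds^2=\frac{16}5\,\frac{d\rho^2+\frac32dy^2}{\rho^2}+\frac45|\Omega_1|^2+\frac12|\Omega_{1/2}|^2 .
\end{equation}
This is the Riemannian product $AdS_5\times G/K$. The first factor has squared radius $16/5$, the same as for $\gF$. The second has dimension $4h^\vee-5$. It is a round $\mathbb{RP}^3$ for $SU(2)$ and a squashed $\mathbb{RP}^{4n-1}$ for $Sp(n)$ with $n\geq2$.

\section{The null directions of the Fisher-Hitchin metric for $SU(2)$}\label{sec:null}

It remains to ask whether, in gauge theory, $\gF$ misses anything besides the global rotations. For $G=SU(2)$ we use the ADHM construction \cite{ADHM,DHKM}. Identify $\mathbb R^4$ with the quaternions, with $x_4$ the real part. The data are a quaternionic row vector $W$ of length $k$ and a symmetric quaternionic $k\times k$ matrix $B$, such that
\begin{equation}
\begin{split}
 R(x)&=W^\dagger W+(B-x)^\dagger(B-x)\\
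 &=|x|^2-2x_\mu B_\mu+C
\end{split}
\end{equation}
is real and invertible for all $x$. Here $C=W^\dagger W+B^\dagger B$. The data modulo $O(k)$ form the real-analytic manifold $\M_k$, which is connected \cite{Taubes84}. Global rotations multiply $W$ on the left by a unit quaternion. Osborn's formula \cite{Osborn} gives the density as
\begin{equation}\label{eq:Osborn}
 |F|^2=-\Box\Box\log\det R .
\end{equation}

We note that $W\neq0$. Otherwise $B-x$ would be invertible everywhere, and would trivialise a sum of tautological bundles on $\mathbb{HP}^1$, which has $c_2\ne0$. It follows that $R$ cannot be block diagonal. If it were, then $B$ and the rank-one matrix $W^\dagger W$ would be block diagonal too. Then $W$ would vanish on one block, and the same argument would apply to that block.

Introduce homogeneous coordinates $Z=(Z_-,Z_\mu,Z_+)$, equal to $(1,x_\mu,|x|^2)$ on $\mathbb R^4$. Then $S^4$ is the set of real points of the quadric $Q=\{Z_+Z_-=Z_\mu Z_\mu\}\subset\CP^5$, and
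\begin{equation}
 R(Z)=Z_+-2Z_\mu B_\mu+Z_-C
\end{equation}
is linear in $Z$. Define
\begin{equation}
 \Sigma=\{[Z]\in Q:\ \dim\ker R(Z)\ge2\}.
\end{equation}
In twistor language this is the set of multiple jumping lines, studied in \cite{BrunH,Han}. Conformal transformations act linearly on $Z$ and by congruence on $R$, so they preserve $\dim\Sigma$.

We need one result from commutative algebra, due to J\'ozefiak \cite{Joz}. Its interpretation in terms of variations of a determinant is explained in \cite{GoM}. Let $R$ be a symmetric $k\times k$ matrix over a Noetherian $\mathbb C$-algebra $\mathcal O$, and suppose that its minors of size $k-1$ generate an ideal of grade at least three. Then every symmetric matrix $R'$ over $\mathcal O$ with $\tr(\operatorname{adj}(R)R')=0$ has the form $R'=P^TR+RP$, for a matrix $P$ over $\mathcal O$.

\begin{theorem}\label{thm:FH}
For $G=SU(2)$, the null space of $\gF$ consists exactly of the three global rotations

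\emph{(a)} at every instanton with $\dim_{\mathbb C}\Sigma\le1$;

\emph{(b)} at every 't~Hooft or Jackiw-Nohl-Rebbi instanton;

\emph{(c)} on an open dense subset of $\M_k$, for every $k$;

\emph{(d)} at every instanton with $k\le3$.

\noindent For $k\le3$, $\gF$ is therefore a complete Riemannian metric on the unframed moduli space $\M_k/SU(2)$.
\end{theorem}

\begin{proof}
(a) For a null vector, (\ref{eq:Osborn}) shows that $\delta\log\det R=\tr(R^{-1}\delta R)$ is biharmonic. It is also $O(|x|^{-1})$, so it vanishes by Liouville's theorem. The null vectors are thus exactly those with $\delta\det R=0$.

The real points are Zariski dense in $Q$. Hence $\tr(\operatorname{adj}(R)\delta R)=0$ in the homogeneous coordinate ring $\mathcal O$ of $Q$. This ring is Cohen-Macaulay of dimension five. By hypothesis the minors of size $k-1$ vanish on an affine cone of dimension at most two, so their ideal has grade at least three. J\'ozefiak's theorem gives
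\begin{equation}
 \delta R=P^TR+RP .
\end{equation}
Since $R$ and $\delta R$ are real and linear in $Z$, we may replace $P$ by the real part of its constant term. The coefficient of $Z_+$ then gives $P+P^T=0$.

After subtracting this $O(k)$ transformation we have $\delta R=0$. Thus $\delta B=0$ and $\delta W^\dagger W+W^\dagger\delta W=0$. As $W\ne0$, the second equation shows that $\delta W$ vanishes on $\ker W$. So $\delta W=qW$ for a quaternion $q$, and the same equation gives $q+\bar q=0$. This is a global rotation.

(b) For a 't~Hooft instanton, $B=\operatorname{diag}(y_1,\dots,y_k)$ with distinct $y_i$, and $W$ is real with non-zero entries. Put $d_0=Z_-$ and $d_i=Z_+-2Z\cdot y_i+|y_i|^2Z_-$. Then $R$ is the restriction of the quadratic form $\sum_{i=0}^kd_iv_i^2$ to the hyperplane $v_0=\sum_{i\geq1}W_iv_i$. The normal $\nu$ to this hyperplane has no zero entries.

A vector of the hyperplane lies in $\ker R$ exactly when $d_iv_i=c\,\nu_i$ for all $i$ and some $c$. If no $d_i$ vanishes, the kernel has dimension at most one. If exactly $m\ge1$ of them vanish, then $c=0$ and the kernel has dimension $m-1$. So $\Sigma$ is the set where at least three $d_i$ vanish.

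The $d_i$ are dual to distinct null directions in $\mathbb R^{5,1}$, so any three are independent and cut out a real projective plane. In signature $(5,1)$ such a plane cannot lie in $Q$. Hence $\Sigma$ is a finite union of conics, and (a) applies. The instantons of \cite{JNR} are conformal images of these.

(c) The linear map $\delta\mapsto\delta\det R$ depends analytically on the point of $\M_k$. Its rank is at most $8k-3$, and by (b) this value is attained. Since $\M_k$ is connected, the rank is $8k-3$ on an open dense set.

(d) Let $L$ and $V$ be the kernel and image of the map $Z\mapsto R(Z)$ on $\mathbb C^6$. Both are defined over $\mathbb R$. Because $R$ is invertible on $S^4$, $L$ contains no non-zero real null vector.

Suppose that $\dim V\le3$, which always holds for $k\le2$. Then $L$ is spacelike of dimension at least three, and a conformal transformation arranges $B_1=B_2=B_3=0$. Now $B$ and $W^\dagger W$ are real. Using $O(k)$ and a global rotation, we make $B$ diagonal and $W$ real. Invertibility of $R$ forces the eigenvalues of $B$ to be distinct and the entries of $W$ to be non-zero. This is case (b).

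Now let $k=3$ and $\dim V\ge4$. Let $E\subset V$ be the cone of matrices of the form $vv^T$. We claim that
\begin{equation}\label{eq:claim}
 \dim E\le\dim V-3 .
\end{equation}
This is clear if $\dim E\le1$. If $\dim E=3$, then $V$ contains every $vv^T$ and has dimension six. If $\dim E=2$, then $V$ contains $vv^T$ for all $v$ on some irreducible plane curve $\Gamma$ and on its conjugate $\bar\Gamma$. Unless $\Gamma$ is a real line, $\Gamma\cup\bar\Gamma$ lies on at most one conic, and so $\dim V\ge5$. If $\Gamma$ is a real line and $\dim V=4$, then $V$ is spanned by the identity and the symmetric matrices supported on a real 2-plane. That would make $R$ block diagonal, which is impossible. This proves (\ref{eq:claim}).

The preimage of $E$ in $\mathbb C^6$ therefore has dimension at most three. None of its components lies in the cone over $Q$. Indeed, if $L\ne0$, every component contains $L$, and hence a non-null vector. If $L=0$, the preimage is irreducible and contains a real $Z$ with $R(Z)$ of rank one, and such a $Z$ cannot be null. Intersecting with the cone over $Q$ and projectivising gives $\dim\Sigma\le1$, so (a) applies.

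Finally, the integrand of $\gF$ is bounded by that of $\G$, so $\gF$ is continuous by dominated convergence. The last statement then follows from Lemma~\ref{lem:complete}.
\end{proof}

\section{Discussion}\label{sec:disc}

Once the derivative along moduli space is made covariant, the amplitude metric of \cite{MMS} is positive definite and complete at every charge. This holds for all flag-manifold sigma models and for Yang-Mills theory with any compact simple group. In the charge-one cases computed above, it is the product of an anti-de Sitter space and an orbit of the global symmetry group.

In gauge theory our metric uses a framing at infinity. It is invariant under the conformal transformations that fix infinity, which are the ones that act naturally on framed instantons. In the $\CP^N$ model no such restriction is needed, by Theorem~\ref{thm:sigma}(c).

Two questions remain open. First, we have not shown that $\gF$ is nondegenerate at every unframed $SU(2)$ instanton with $k\ge4$. By Theorem~\ref{thm:FH}, a counterexample would need a family of multiple jumping lines of dimension at least two. Second, the compact factor in (\ref{eq:YM1}) is an orbit of the gauge group, and we have not obtained the $S^5$ of the $\mathcal N=4$ theory. The R-symmetry acts trivially on the bosonic instanton, so that would require an extension of (\ref{eq:GYM}) to the fermionic zero modes.

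\begin{thebibliography}{99}

\bibitem{Dorey} N. Dorey, T. J. Hollowood, V. V. Khoze, M. P. Mattis and S. Vandoren, Nucl. Phys. B552 (1999) 88 [hep-th/9901128].

\bibitem{Hitchin} N. J. Hitchin, ``The geometry and topology of moduli spaces'', Lecture Notes in Math. 1451 (1990) 1.

\bibitem{Blau} M. Blau, K. S. Narain and G. Thompson, ``Instantons, the information metric, and the AdS/CFT correspondence'', hep-th/0108122.

\bibitem{EGJ} J. Erdmenger, K. T. Grosvenor and R. Jefferson, ``Information geometry in quantum field theory: lessons from simple examples'', arXiv:2001.02683.

\bibitem{Murray} M. K. Murray, ``The information metric on rational maps'', Experiment. Math. 2 (1993) 271.

\bibitem{Yah} S. Yahikozawa, Phys. Rev. E69 (2004) 026122 [physics/0307131].

\bibitem{GM} D. Groisser and M. K. Murray, ``Instantons and the information metric'', Ann. Global Anal. Geom. 15 (1997) 519 [dg-ga/9611008].

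\bibitem{MMS} E. Malek, J. Murugan and J. P. Shock, ``The Information Metric on the moduli space of instantons with global symmetries'', arXiv:1507.08894.

\bibitem{PV} J. P. Provost and G. Vall\'ee, Commun. Math. Phys. 76 (1980) 289.

\bibitem{Matumoto} T. Matumoto, ``Three Riemannian metrics on the moduli space of BPST-instantons over $S^4$'', Hiroshima Math. J. 19 (1989) 221.

\bibitem{BH} F. Babadshanjan and L. Habermann, ``A family of metrics on the moduli space of BPST-instantons'', Ann. Global Anal. Geom. 9 (1991) 245.

\bibitem{SU} J. Sacks and K. Uhlenbeck, Ann. Math. 113 (1981) 1.

\bibitem{Uhl} K. Uhlenbeck, Commun. Math. Phys. 83 (1982) 31; S. K. Donaldson and P. B. Kronheimer, \emph{The Geometry of Four-Manifolds} (Oxford, 1990), section 4.4.

\bibitem{Calabi} E. Calabi, ``Isometric imbedding of complex manifolds'', Ann. Math. 58 (1953) 1.

\bibitem{LM} J. M. Landsberg and L. Manivel, ``On the projective geometry of rational homogeneous varieties'', Comment. Math. Helv. 78 (2003) 65.

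\bibitem{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, Proc. Roy. Soc. Lond. A362 (1978) 425.

\bibitem{Taubes83} C. H. Taubes, ``Stability in Yang-Mills theories'', Commun. Math. Phys. 91 (1983) 235.

\bibitem{Maciocia} A. Maciocia, Commun. Math. Phys. 135 (1991) 467.

\bibitem{DHKM} N. Dorey, T. J. Hollowood, V. V. Khoze and M. P. Mattis, Phys. Rept. 371 (2002) 231 [hep-th/0206063].

\bibitem{BCGW} C. W. Bernard, N. H. Christ, A. H. Guth and E. J. Weinberg, Phys. Rev. D16 (1977) 2967.

\bibitem{Bernard} C. W. Bernard, Phys. Rev. D19 (1979) 3013.

\bibitem{ADHM} M. F. Atiyah, V. G. Drinfeld, N. J. Hitchin and Yu. I. Manin, Phys. Lett. A65 (1978) 185.

\bibitem{Taubes84} C. H. Taubes, ``Path-connected Yang-Mills moduli spaces'', J. Diff. Geom. 19 (1984) 337.

\bibitem{Osborn} H. Osborn, Nucl. Phys. B159 (1979) 497.

\bibitem{BrunH} J. Brun and A. Hirschowitz, ``Vari\'et\'e des droites sauteuses du fibr\'e instanton g\'en\'eral'', Compositio Math. 53 (1984) 325.

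\bibitem{Han} F. Han, ``On moduli spaces of 4- or 5-instanton bundles'', alg-geom/9711028.

\bibitem{Joz} T. J\'ozefiak, ``Ideals generated by minors of a symmetric matrix'', Comment. Math. Helv. 53 (1978) 595.

\bibitem{GoM} V. Goryunov and D. Mond, ``Tjurina and Milnor numbers of matrix singularities'', math/0307025.

\bibitem{JNR} R. Jackiw, C. Nohl and C. Rebbi, Phys. Rev. D15 (1977) 1642.

\end{thebibliography}

\end{document}
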